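\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
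\newcommand{\e}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Quadratic twists with an integral point]{Counting the quadratic twists of an elliptic curve that have an integral point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve $y^2=f(x)$ in short Weierstrass form, where $f$ has $\lambda$ irreducible factors. We show that the number of square-free $|D|\leq N$ for which the twist $E_D$ has a non-trivial integral point is at least of order $N^{1/2}(\log N)^{\lambda}$. For every $E$, this disproves an asymptotic formula predicted by Browning and Chan. We prove that this is the exact order of magnitude when $x/D$ is confined to a bounded interval. With no restriction on the points, we prove the unconditional upper bound $O(N^{25/32+\ve})$. The proofs combine a square-free sieve, a descent to a family of conics, and the determinant method.
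\end{abstract}

\subjclass[2020]{11D45 (11D25, 11G05)}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with how often the members of a quadratic twist family have an integral point. Let $A,B$ be integers with $4A^3+27B^2\neq0$, put $f(x)=x^3+Ax+B$, and let $\lambda\in\{1,2,3\}$ be the number of irreducible factors of $f$ over $\Q$. The twists of the curve $y^2=f(x)$ are
\[
E_D: y^2=x^3+AD^2x+BD^3,
\]
for square-free $D\in\Z$. We write $\cD(N)$ for the set of such $D$ with $|D|\leq N$. A rational root of $f$ gives an integral point with $y=0$ on every twist, so we let $E_D^*(\Z)$ be the set of integral points on $E_D$ with $y\neq0$, and study
\[
\cN(N)=\#\{D\in\cD(N):E_D^*(\Z)\neq\varnothing\}.
\]

Questions of this kind were raised by Granville \cite{Gr} for the model $Dy^2=f(x)$. Chan \cite{Chan} proved that $\cN(N)=o(N)$ for the congruent number curves. For general $A$ and $B$, Browning and Chan \cite[Theorem~1.2]{BC} obtained
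\begin{equation}\label{eq:BC}
N^{\frac12}\ll\cN(N)\ll N(\log N)^{-\frac18+\ve},
\end{equation}
where the upper bound depends on a weak form of the Hall--Lang conjecture for certain curves with $\lambda=2$. Choi \cite{Choi} has recently removed this hypothesis for the twists of analytic rank one. In \cite[Section~1]{BC} it is predicted that
\begin{equation}\label{eq:pred}
\cN(N)\sim c_{A,B}N^{\frac12},
\end{equation}
for a constant $c_{A,B}>0$. Our main result sharpens both sides of \eqref{eq:BC}, without any hypothesis.

\begin{theorem}\label{t:main}
Let $\ve>0$ and let $A,B\in\Z$ with $4A^3+27B^2\neq0$. For large $N$ we have
\[
N^{\frac12}(\log N)^{\lambda}\ll\cN(N)\ll N^{\frac{25}{32}+\ve}.
\]
In particular, \eqref{eq:pred} is false for every $A$ and $B$.
\end{theorem}

Here and below, implied constants may depend on $A$, $B$ and $\ve$, and $N$ is taken to be large. The lower bound is sharp for a wide class of points.

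\begin{theorem}\label{t:sharp}
Let $I\subset\R$ be a bounded interval of positive length. Then
\[
\#\{D\in\cD(N): x/D\in I\text{ for some }(x,y)\in E_D^*(\Z)\}\asymp_I N^{\frac12}(\log N)^\lambda.
\]
The same estimate holds if we also admit all points, of any height, with $\gcd(x,D)\leq N^{\frac12}$.
\end{theorem}

For instance, if $f$ has three real roots, this gives the order of magnitude of the number of twists with a non-trivial integral point on the bounded real component. Theorem~\ref{t:sharp} suggests that \eqref{eq:pred} should be replaced by $\cN(N)\asymp N^{1/2}(\log N)^\lambda$. We prove the lower bound in this statement, but our upper bound falls short of it.

The upper bound extends to moments.

\begin{theorem}\label{t:mom}
For every positive integer $k$, we have
\[
\sum_{D\in\cD(N)}\#E_D^*(\Z)^k\ll_k N^{\frac{25}{32}+\ve}.
\]
\end{theorem}

We now describe the proofs and their sources. Integral points correspond to solutions of
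\[
u^3+Auv^2+Bv^3=gz^2,\qquad D=gv,
\]
where $|g|=\gcd(x,D)$. The lower bound in \eqref{eq:BC} comes from $z=1$. We gain the logarithms by allowing $z$ to be as large as a small power of $N$, and we then show that few twists are counted too often. The same mechanism appears in Hooley's work \cite{Ho} on Pell's equation. It also appears in that of Petit \cite{Pe}, who builds on Le Boudec \cite{LB2} to count twists with a rational, not necessarily integral, point of almost minimal height.

When $z$ or $g$ is at most $N^{1/2}$, we fix the small variable and count the remaining solutions in lattices. The two fibrations that arise were used by Le Boudec \cite{LB1} and by Nasserden and Xiao \cite{NX} for the threefold $x_1y_1^2+x_2y_2^2+x_3y_3^2=0$. When $\lambda=3$, the upper bound in the first assertion of Theorem~\ref{t:sharp} is essentially the one in \cite{NX}.

When $g$ and $z$ are both large, we write $u-\theta v$ as a constant times $\gamma\eta^2$, where $\theta$ is a root of $f$. Since $v/u$ is tiny, $\eta$ is projectively very close to $\gamma^{-1/2}$. We exploit this through the determinant method of Bombieri and Pila \cite{BP}, in the approximate form developed by Heath-Brown \cite{HB2} and Reuss \cite{Re}. Two difficulties arise. First, $u$ may be exponentially large, so that the determinant needs more rows than there are solutions. We supply them by differentiating along the curves $\gamma\eta^2=\text{constant}$, as with interpolation determinants in transcendence theory (see Laurent \cite{La}), and we finish with a classical Wronskian argument. Second, for smaller $u$, the auxiliary curves may contain many points. We show that such curves are rare, by attaching to each its own prime and combining the $p$-adic method of Heath-Brown \cite{HB1} with the real one. Adaptively chosen auxiliary primes also feature in the preprint \cite{OA} on square-free values of polynomials, although we use none of its results.

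\section{Main results and moments}

Put $C(u,v)=u^3+Auv^2+Bv^3$ and $F(u,v)=vC(u,v)$. Both forms are separable. Call a pair $(u,v)$ of coprime integers \emph{admissible} if $v$ is positive and square-free, and $C(u,v)\neq0$. For such a pair we always write
\[
C(u,v)=gz^2,\qquad g\text{ square-free},\quad z\geq1.
\]
Since $C(u,v)\equiv u^3\bmod v$, the integer $D=gv$ is square-free, and $(gu,\pm g^2z)\in E_D^*(\Z)$.

Conversely, let $(x,y)\in E_D^*(\Z)$. Write $x/D=u/v$ in lowest terms with $v>0$, and put $g=D/v$. Then $y^2=g^3C(u,v)$, so $g^2\mid y$, and the point arises from the admissible pair $(u,v)$. Note that $|g|=\gcd(x,D)$. If $\cP(N)$ is the set of admissible pairs with $|g|v\leq N$, we therefore have
\begin{equation}\label{eq:pairs}
\sum_{D\in\cD(N)}\#E_D^*(\Z)=2\,\#\cP(N).
\end{equation}
Sections \ref{s:low}, \ref{s:small} and \ref{s:large} are devoted to the next three results, in turn.

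\begin{theorem}\label{t:low}
Let $I$ be an interval of positive length. The pairs $(u,v)\in\cP(N)$ with $u/v\in I$ produce $\gg_I N^{\frac12}(\log N)^\lambda$ distinct values of $D=gv$.
\end{theorem}

\begin{theorem}\label{t:small}
Let $N^{\frac12}\leq Z\leq N$. There are $O(Z(\log N)^\lambda)$ pairs in $\cP(N)$ with $\min\{|g|,z\}\leq Z$.
\end{theorem}

\begin{theorem}\label{t:large}
There are $O(N^{\frac{25}{32}+\ve})$ pairs in $\cP(N)$ with $\min\{|g|,z\}>N^{\frac34}$.
\end{theorem}

For the pairs with $|g|\leq Z$, Theorem~\ref{t:small} should be compared with the bound $(NZ)^{1/2}(\log Z)^{O(1)}$ of \cite[Lemma~5.6]{BC}.

\begin{proof}[Proof of Theorems \ref{t:main}--\ref{t:mom}]
The lower bounds follow from Theorem~\ref{t:low}. Theorems \ref{t:small} and \ref{t:large} give $\#\cP(N)\ll N^{25/32+\ve}$, which completes the proof of Theorem~\ref{t:main}.

If $u/v$ lies in a bounded interval $I$, then $|g|z^2\ll_I v^3\leq N^3/|g|^3$, and so $\min\{|g|,z\}\ll_I N^{1/2}$. Thus Theorem~\ref{t:small} gives both upper bounds in Theorem~\ref{t:sharp}.

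Finally, the Szpiro ratio is bounded in our family. Hence a theorem of Hindry and Silverman \cite{HS}, in the form \cite[Theorem~2.6]{BC}, gives $\#E_D(\Z)\leq c^{1+\rank E_D(\Q)}$ with $c=c(A,B)$. By $2$-descent we have $\rank E_D(\Q)\ll1+\omega(D)$. Thus $\#E_D(\Z)\ll|D|^\ve$, and Theorem~\ref{t:mom} follows from \eqref{eq:pairs}.
\end{proof}

\section{Constructing twists with an integral point}\label{s:low}

\subsection{Preliminaries}\label{s:prelim}
Put $\Delta=2(4A^3+27B^2)$ and let $\varrho(n)$ be the number of roots of $f$ modulo $n$. By Hensel's lemma, $\varrho(p^k)=\varrho(p)\leq3$ if $p\nmid\Delta$, and $\varrho(p^k)\ll1$ if $p\mid\Delta$. In particular $\varrho(n)\ll n^\ve$. By the prime ideal theorem, $\varrho(p)$ has mean value $\lambda$, and $\sum_{p\leq Z}\varrho(p)/p=\lambda\log\log Z+O(1)$. Wirsing's mean value theorem \cite[Satz~1]{Wi} and partial summation therefore give
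\begin{equation}\label{eq:mean}
\sum_{z\leq Z}\varrho(z^2)\ll Z(\log2Z)^{\lambda-1},\qquad
\sum_{\substack{z\leq Z\\ \gcd(z,\Delta)=1}}\frac{\varrho(z^2)\varphi(z)}{z^2}\gg(\log Z)^\lambda.
\end{equation}

We call a subset of $\R^2$ \emph{$\delta$-separated} if $|\det(\x,\x')|\geq\delta$ for any two distinct elements $\x,\x'$. A convex region of area $V$ containing the origin has $O(1+V/\delta)$ elements of such a set. To see this, order the elements in each quadrant by argument, and note that consecutive ones span non-overlapping triangles with the origin.

If $u,v$ are coprime and $q\mid C(u,v)$, then $u\equiv\nu v\bmod q$ for a root $\nu$ of $f$ modulo $q$. Up to sign, these pairs therefore fall into $\varrho(q)$ sets, each of which is $q$-separated.

\begin{lemma}\label{l:tail}
Let $X\geq Y\geq1$. The number of $(u,v)\in\Z^2$ with $|u|,|v|\leq X$, for which $F(u,v)$ is non-zero and divisible by $n^2$ for some $n>Y^4$, is $O(X^\ve(X^2/Y+X^{3/2}))$.
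\end{lemma}

\begin{proof}
Write $(u,v)=e(u_0,v_0)$ with $u_0,v_0$ coprime. Let $n_1^2$ and $n_2^2$ be the largest squares dividing the coprime integers $v_0$ and $C(u_0,v_0)$. Then $n\leq e^2n_1n_2$, so one of $e,n_1,n_2$ exceeds $Y$. The first two cases contribute $O(X^2/Y)$. The third contributes
\[
\ll\sum_{e\leq X}\ \sum_{Y<n_2\ll(X/e)^{3/2}}\varrho(n_2^2)\Big(1+\frac{X^2}{e^2n_2^2}\Big)\ll X^\ve\Big(X^{3/2}+\frac{X^2}{Y}\Big).\qedhere
\]
\end{proof}

\subsection{A square-free sieve}
In the rest of this section, implied constants may depend on $I$. We may assume that $I$ is compact and contains no root of $f$. Choose $c>0$ so that $0<|F|\leq1$ on the triangle $\mathcal R=\{(u,v):0<v\leq c,\ u/v\in I\}$.

Let $Z=N^{1/1000}$. Given $z\leq Z$ coprime to $\Delta$, and a root $\nu$ of $f$ modulo $z^2$, put $X=(Nz^2)^{1/4}$ and
\[
\cA(z,\nu)=\{(u,v)\in\Z^2\cap X\mathcal R:\ u\equiv\nu v\bmod z^2,\ F(u,v)/z^2\text{ is square-free}\}.
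\]

\begin{lemma}\label{l:sieve}
The sets $\cA(z,\nu)$ are disjoint subsets of $\cP(N)$, and $\#\cA(z,\nu)\gg N^{1/2}\varphi(z)/z^2$.
\end{lemma}

\begin{proof}
The form $\Phi(k,v)=F(\nu v+z^2k,v)/z^2$ has integer coefficients, and
\begin{equation}\label{eq:Phi}
\Phi(k,v)\equiv v^3\big(vf(\nu)/z^2+kf'(\nu)\big)\bmod z^2.
\end{equation}
If a prime $p$ divides $u=\nu v+z^2k$ and $v$, then $p^2\mid\Phi(k,v)$. This is clear if $p\nmid z$, and follows from \eqref{eq:Phi} otherwise. So the elements of $\cA(z,\nu)$ are admissible, with $g=C(u,v)/z^2$ and $|g|v\leq N$. Each of them determines $z$ and $\nu$.

For square-free $n$, let $\beta(n)$ be the proportion of $(k,v)$ modulo $n^2$ with $n^2\mid\Phi(k,v)$. If $p\nmid z$, then $\beta(p)$ equals the corresponding proportion for $F$. This is less than $1$, since $p^2\nmid F(1,p)$, and it is at most $5/p^2$ if $p\nmid\Delta$. If $p\mid z$, then \eqref{eq:Phi} gives $1-\beta(p)=(1-p^{-1})(1-p^{-2})$. Hence
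\[
\prod_p(1-\beta(p))\gg\frac{\varphi(z)}z,\qquad\beta(n)\ll zn^{-2+\ve}.
\]
We now use the identity $\mu^2(\Phi)=\sum_{n^2\mid\Phi}\mu(n)$. For $n\leq X^{1/10}$, splitting $(u,v)$ into classes modulo $n^2z^2$ shows that there are $\beta(n)\vol(\mathcal R)X^2/z^2+O(n^2z^2X)$ relevant pairs with $n^2\mid\Phi$. For larger $n$ we use the divisor bound and Lemma~\ref{l:tail}, with $Y=X^{1/40}$. We obtain
\[
\#\cA(z,\nu)=\vol(\mathcal R)\frac{X^2}{z^2}\prod_p(1-\beta(p))+O(X^{2-\frac1{40}+\ve}).
\]
The error term is negligible, because $X^{1/40}\geq N^{1/160}$ and $z^3\leq N^{3/1000}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:low}}
Let $\cA$ be the union of the sets $\cA(z,\nu)$. By Lemma~\ref{l:sieve} and \eqref{eq:mean}, we have $\#\cA\gg N^{1/2}(\log N)^\lambda$. Let $r(D)$ be the number of its elements with $gv=D$. Two elements with the same $D$ give a primitive integer point on one of the surfaces
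\begin{equation}\label{eq:surf}
z'^2F(u,v)=z^2F(u',v'),\qquad z,z'\leq Z.
\end{equation}
These are non-singular quartic surfaces. By Heath-Brown \cite[Theorem~10]{HB1}, such a surface has $O_\ve(H^{16/9+\ve})$ rational points of height at most $H$ outside its lines, uniformly in its coefficients. The points outside the lines therefore contribute $\ll Z^2(NZ^2)^{4/9+\ve}\ll N^{9/20}$ to $\sum_Dr(D)^2$.

A line on \eqref{eq:surf} through one of our points is given by linear maps $T_1,T_2:\CC^2\to\CC^2$, whose kernels meet trivially, such that $z'^2F\circ T_1=z^2F\circ T_2\neq0$. If one map were singular, both sides would be the fourth power of a linear form. As $F$ is separable, the other map would then be singular with the same kernel. So both maps are invertible. It follows that $u'/v'$ is the image of $u/v$ under one of the at most $24$ M\"obius transformations that permute the zeros of $F$. Hence
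\[
\sum_Dr(D)^2\leq24\,\#\cA+O(N^{9/20})\ll\#\cA.
\]
By Cauchy's inequality, $r(D)>0$ for $\gg\#\cA$ values of $D$. \qed

\section{Integral points with small $g$ or small $z$}\label{s:small}

\subsection{Preliminaries}
Baker \cite{Ba} proved that the integral points on $y^2=h(x)$ satisfy $|x|\leq\exp((10^6H)^{10^6})$, if $h\in\Z[x]$ is a separable cubic of height $H$. Hence
\begin{equation}\label{eq:baker}
\log\max\{|u|,v\}\leq N^{O(1)}\qquad\text{for }(u,v)\in\cP(N).
\end{equation}
This is the only bound for heights that we need.

\begin{lemma}\label{l:gap}
Let $\Phi$ be a separable real binary form of degree $d\geq3$. Let $h>0$ and $H\geq3$. A $\delta$-separated set has
$O_\Phi(h^{2/d}/\delta+\log\log H)$
elements with $|\Phi(\x)|\leq h$ and $|\x|\leq h^{1/d}H$.
\end{lemma}

\begin{proof}
After rescaling, we may take $h=1$. If $|\Phi(\x)|\leq1$ and $|\x|$ is large, then $\x$ lies within $O(|\x|^{1-d})$ of a real line on which $\Phi$ vanishes. For $R\geq1$, there are therefore $O(1+R^{2-d}/\delta)$ elements with $R\leq|\x|<2R$. Let $R_0=c(1+1/\delta)$, for a large constant $c$. Summing dyadically, we find $O(1+1/\delta)$ elements with $|\x|\leq2R_0$.

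Suppose that two elements with $2R_0<|\x|\leq|\x'|$ lie near the same line. Then $\delta\leq|\det(\x,\x')|\ll|\x'|/|\x|^2$, and so $|\x'|/R_0\geq(|\x|/R_0)^2$. This leaves room for $O(\log\log H)$ further elements.
\end{proof}

Taking $\Phi=F$, $h=Nz^2$ and $\delta=z^2$, and recalling \eqref{eq:baker}, we deduce the following.

\begin{lemma}\label{l:z}
There are $O(\varrho(z^2)(N^{1/2}/z+\log N))$ pairs in $\cP(N)$ with a given value of $z$.
\end{lemma}

\subsection{Conics associated to integral points}
Let $L=\Q[x]/(f)=\Q[\theta]$. This is a product of $\lambda$ number fields, which we call its factors. Let $\OO$ be its maximal order, and let $\alpha^{(1)},\alpha^{(2)},\alpha^{(3)}$ be the images of $\alpha\in L$ under the three homomorphisms $L\to\CC$. The \emph{content} of an element of $\OO$ is the largest rational integer dividing it.

\begin{lemma}\label{l:descent}
There are a positive multiple $\kappa$ of $\Delta$ and a set $\cG\subset\OO\cap L^\times$, whose elements are distinct modulo $L^{\times2}$, such that every admissible pair satisfies
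\begin{equation}\label{eq:descent}
\kappa^2(u-\theta v)=\gamma\eta^2,\qquad\gamma\in\cG,\quad\eta\in\OO.
\end{equation}
Here $\Nm(\gamma)=gc^2$ with $c\mid\kappa$, and $\gamma,\eta$ have content $O(1)$. Conjugates of $\gamma$ that belong to the same factor of $L$ have the same order of magnitude. For each $g$ there are $O(3^{\omega(g)})$ possible $\gamma$.
\end{lemma}

\begin{proof}
Write $(u-\theta v)\OO=\mathfrak a\mathfrak b^2$ with $\mathfrak a$ square-free. If $p\nmid\Delta$, at most one prime above $p$ divides $u-\theta v$, and it has degree one. So $\Nm\mathfrak a$ is $|g|$ times a bounded square, and there are $O(3^{\omega(g)})$ possible $\mathfrak a$.

Write $\mathfrak b=\eta_0\mathfrak c$, with $\mathfrak c$ in a fixed set of integral representatives of the ideal classes. Then $u-\theta v=\gamma\eta_0^2$, where $\gamma\OO=\mathfrak a\mathfrak c^2$. By Dirichlet's unit theorem, $\mathfrak a$ and $\mathfrak c$ determine $\gamma$ modulo squares up to $O(1)$ choices. Moreover, we can balance the conjugates of $\gamma$ on multiplying by the square of a unit.

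We keep one such $\gamma$ for each class in $L^\times/L^{\times2}$ that occurs. Any other pair in this class has the same $\mathfrak a$. So it also satisfies $u-\theta v=\gamma\eta_0^2$ for some $\eta_0\in\mathfrak c^{-1}$. We take $\eta=\kappa\eta_0$, with $\kappa$ sufficiently divisible. The content of $\gamma$ is bounded because its cube divides $gc^2$. That of $\eta$ is bounded because $u$ and $v$ are coprime.
\end{proof}

Let $\ell(\alpha)=\Tr(\alpha/f'(\theta))$, which is the coefficient of $\theta^2$ in $\alpha$. Then \eqref{eq:descent} makes $\eta$ a zero of the ternary quadratic form
\[
q_\gamma(\eta)=\kappa\,\ell(\gamma\eta^2)
\]
on $\OO$. Its Gram matrix is integral, with determinant $\kappa^3\Nm(\gamma)\disc(\OO)/\Nm(f'(\theta))$.

Put $g_0=|g|/\gcd(g,\kappa)$. A prime $p\nmid\kappa$ divides this determinant exactly once if $p\mid g_0$, and not at all otherwise. Consequently,
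\begin{equation}\label{eq:rad}
\text{if $p\nmid\kappa$, $p\nmid\eta$ and $q_\gamma(\eta)=0$, then $\eta$ is not in the radical of $q_\gamma$ modulo $p$,}
\end{equation}
since otherwise $p^2$ would divide the determinant. Each $q_\gamma$ with $\gamma\in\cG$ is isotropic. So for $p\mid g_0$, its zeros modulo $p$ form two planes, and a zero $\eta\in\OO$ with $p\nmid\eta$ lies on exactly one of them.

Choosing one plane for each $p\mid g_0$ defines a lattice $\Lambda$ of index $g_0$ in $\OO$, and we call $(\gamma,\Lambda)$ a \emph{branch}. The $2^{\omega(g_0)}$ lattices belonging to $\gamma$ cover all the zeros of $q_\gamma$, and
\begin{equation}\label{eq:div}
g_0\mid\kappa\,\ell(\gamma\eta\eta')\qquad\text{for all }\eta,\eta'\in\Lambda.
\end{equation}

In $L\otimes\R$ we may write $\gamma=\sigma\gamma_1^2$, where the components of $\sigma$ are $\pm1$. The real cone $\ell(\sigma\xi^2)=0$ consists of the points $\pm\psi(\x)$ with $\x\in\R^2$. Here $\psi$ is a quadratic map, depending only on $\sigma$, such that
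\[
\ell(\sigma\psi(\x)\psi(\x'))=\pm\det(\x,\x')^2.
\]
We have $\sigma\psi(\x)^2=U_\sigma(\x)-\theta V_\sigma(\x)$ for real quartic forms $U_\sigma,V_\sigma$. The form $V_\sigma$ is separable, since its zeros correspond to the four complex projective points $[\xi]$ with $\sigma\xi^2=1$. To each zero $\eta$ of $q_\gamma$ we attach a vector $\x$ with $\gamma_1\eta=\pm\psi(\x)$. Then
\begin{equation}\label{eq:real}
\gamma\eta^2=U_\sigma(\x)-\theta V_\sigma(\x),\qquad|\gamma\eta^2|\asymp|\x|^4,\qquad|\ell(\gamma\eta\eta')|=\det(\x,\x')^2,
\end{equation}
for any fixed norm $|\cdot|$ on $L\otimes\R$.

\begin{lemma}\label{l:branch}
Each branch accounts for $O(N^{1/2}/|g|+\log N)$ pairs in $\cP(N)$.
\end{lemma}

\begin{proof}
Distinct pairs give non-proportional vectors $\x$. By \eqref{eq:div} and \eqref{eq:real}, these vectors are $\delta$-separated with $\delta\gg|g|^{1/2}$. They satisfy $0<V_\sigma(\x)=\kappa^2v\leq\kappa^2N/|g|$. The result now follows from Lemma~\ref{l:gap} and \eqref{eq:baker}.
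\end{proof}

\subsection{Bounding the number of branches}
To obtain the correct power of the logarithm, we identify each branch by one of its small zeros.

\begin{lemma}\label{l:count}
For $G\geq1$, there are $O(G(\log2G)^{\lambda-1})$ branches with $G\leq|g|<2G$.
\end{lemma}

\begin{proof}
By \eqref{eq:div}, $q_\gamma/g_0$ is an integral isotropic form on $\Lambda$, with non-zero determinant $O(1)$. It therefore lies in one of finitely many equivalence classes. On fixing a parametrisation of the conic for each class, we obtain a parametrisation by a quadratic map $\chi:\Z^2\to\Lambda$, with
\[
|\ell(\gamma\chi(\n)\chi(\n'))|\asymp G\det(\n,\n')^2.
\]
Two parametrisations of a conic differ by a scalar and an automorphism of $\PP^1$. Hence $\gamma_1\chi(\n)=\pm\psi(\mathsf M\n)$, for a real matrix $\mathsf M$ with $|\det\mathsf M|\asymp G^{1/2}$. By Minkowski's theorem and \eqref{eq:real}, there is a zero $\eta$, primitive in $\Lambda$, with $|\gamma\eta^2|\ll G$.

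Write $\eta=e\eta_0$, where $e$ is the content of $\eta$. Since $g_0\OO\subset\Lambda$, we have $e\mid g_0$. The plane chosen at $p\mid g_0$ contains $\eta_0$ if and only if $p\nmid e$. So $(\gamma,\eta_0,e)$ determines the branch.

Next, write $\gamma\eta_0^2=s(u-\theta v)$, with coprime integers $u,v$ and $\kappa s\in\Z_{>0}$. No prime $p\nmid\kappa$ divides $\gamma\eta_0^2$. Indeed, $p$ is unramified, so it would divide $\gamma\eta_0$, contrary to \eqref{eq:rad}. A prime $p\mid\kappa$ divides $\gamma\eta_0^2$ to a bounded power, since $p\nmid\eta_0$ and $\Nm(\gamma)=gc^2$. Thus $s$ lies in a fixed finite set and involves only primes dividing $\kappa$. In particular $u,v\ll G/e^2$.

Suppose that $C(u,v)\neq0$. Then $(s,u,v)$ determines $\gamma\in\cG$, and it determines $\eta_0$ up to $8$ choices. Taking norms, we find that $C(u,v)=g'z^2$, with $g'$ square-free, $g_0\mid g'$ and $|g'|\asymp G$. Hence $z\ll G/e^3$ and $ez^2\mid C(u,v)$. We apply Lemma~\ref{l:gap} with $\Phi=C$, $h\asymp Gz^2$, $\delta=ez^2$ and $H\ll(G/z)^{2/3}$. The term $\log\log H$ is absorbed, since $e\ll(G/z)^{1/3}$. By \eqref{eq:mean}, the number of such branches is
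\[
\ll\sum_{e\geq1}\ \sum_{z\ll G/e^3}3^{\omega(e)}\varrho(z^2)\frac{(G/z)^{2/3}}e\ll G(\log2G)^{\lambda-1}\sum_{e\geq1}\frac{3^{\omega(e)}}{e^2},
\]
and the last sum converges.

Suppose instead that $C(u,v)=0$. Then $\lambda\geq2$ and there are $O(1)$ choices for $(s,u,v)$. We have $L=\Q\times L'$, with $u-\theta v$ invertible in $L'$. This fixes the $L'$-component of $\gamma$ modulo squares, and $g$ then fixes the other component. So there are $\ll\sum_{|g|<2G}2^{\omega(g)}\ll G\log2G$ such branches, which is also acceptable.
\end{proof}

\subsection{Proof of Theorem~\ref{t:small}}
By Lemma~\ref{l:z}, \eqref{eq:mean} and partial summation, there are $O(Z(\log N)^\lambda)$ pairs with $z\leq Z$. By Lemmas \ref{l:branch} and \ref{l:count}, there are
$O((N^{1/2}+G\log N)(\log N)^{\lambda-1})$
pairs with $G\leq|g|<2G$. It remains to sum over the powers of two $G\leq Z$. \qed

\section{Integral points with large $g$ and large $z$}\label{s:large}

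We now prove Theorem~\ref{t:large}. Fix $0<\ve<1/100$. In the notation $N^{O(\ve)}$ the implied constant is absolute.

\subsection{Dissection}
Let $N^{3/4}\leq G\leq N$, and consider the pairs in $\cP(N)$ with $G\leq|g|<2G$ and $z>N^{3/4}$. With $M=N/G$, they satisfy
\[
v\leq M\leq N^{1/4}\leq G^{1/3}.
\]
They also satisfy $|u|\gg N^{3/4}$, since $|C(u,v)|\geq N^{9/4}$. For each pair we fix $(\gamma,\eta)$ as in \eqref{eq:descent}, and call it a \emph{solution}. By \eqref{eq:baker}, the solutions can be divided into $(\log N)^{O(1)}$ sets, in each of which the following hold.
\begin{itemize}
\item[(a)] We have $|\gamma^{(i)}|\asymp\Gamma_i$, for fixed powers of two $\Gamma_i\geq1$ with $\Gamma_1\Gamma_2\Gamma_3\asymp G$. Indices belonging to the same factor of $L$ have the same $\Gamma_i$.
\item[(b)] We have $W\leq|u|/M<W^{1+\ve/10}$, for a fixed $W\gg N^{1/2}$.
\item[(c)] The sign of $u$ is fixed, and each $\arg\eta^{(i)}$ lies in a fixed interval of length $1/10$.
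\end{itemize}
From now on we work within one of these sets.

Form a basis of $\OO$ from integral bases of the factors of $L$, so that the $i$th element belongs to the same factor as the $i$th homomorphism. We give $L\otimes\R$ the Euclidean norm that makes this basis orthonormal. Let $\Gamma\in L$ be the element with $\Gamma^{(i)}=\Gamma_i$. It acts on the $i$th coordinate as multiplication by $\Gamma_i$, and $|\gamma/\Gamma|\asymp1$ for every solution.

For a primitive vector $\n\in\Z^3$, put $\|\n\|=|(n_1\Gamma_1,n_2\Gamma_2,n_3\Gamma_3)|$. Let $\Pi\subset\OO$ be the lattice of elements whose coordinates $\mathbf c$ satisfy $\n\cdot\mathbf c=0$. Then $\Gamma^{-1}\Pi$ has covolume $T^{-2}$, where
\[
T^2=\Gamma_1\Gamma_2\Gamma_3/\|\n\|.
\]

\begin{prop}\label{p:plane}
Suppose that $\|\n\|\ll G^{1/2}$, so that $G^{1/4}\ll T\ll G^{1/2}$. Then there are $O(N^{O(\ve)}T^{9/8}M^{7/16})$ solutions with $\gamma\in\Pi$.
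\end{prop}

\begin{proof}[Deduction of Theorem~\ref{t:large}]
Let $\gamma$ have coordinates $\mathbf c$, so that $c_i\ll\Gamma_i$. The integer vectors orthogonal to $\mathbf c$ form a lattice of covolume at most $\Gamma_1\Gamma_2\Gamma_3|\gamma/\Gamma|\ll G$ with respect to $\|\cdot\|$. We assign to $\gamma$ a shortest non-zero vector $\n$ in this lattice. It is primitive, and $\|\n\|\ll G^{1/2}$.

For $1\leq R\ll G^{1/2}$, we claim that $O(R)$ vectors with $\|\n\|\leq R$ arise in this way. There are $O(R^3/G)=O(R)$ with no zero entry, and $O(1)$ with two zero entries. Suppose that only $n_3$ vanishes, say. Then $(c_1,c_2)\neq(0,0)$ by minimality, so that $|n_1|\leq|c_2|$ and $|n_2|\leq|c_1|$. The number of such vectors is $\ll\min\{\Gamma_1\Gamma_2,R^2/(\Gamma_1\Gamma_2)\}\leq R$, which proves the claim.

Summing over powers of two, we find that the number of solutions is
\[
\ll N^{O(\ve)}\sum_{R\ll G^{1/2}}R\Big(\frac GR\Big)^{\frac9{16}}M^{\frac7{16}}\ll N^{O(\ve)}G^{\frac{25}{32}}M^{\frac7{16}}\leq N^{\frac{25}{32}+O(\ve)}.
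\]
We sum over the dissection and over dyadic $G$, and then redefine $\ve$.
\end{proof}

It remains to prove Proposition~\ref{p:plane}. Each $\gamma$ has bounded content, and by Lemma~\ref{l:branch} it occurs in $O(N^\ve)$ solutions. It is therefore enough to bound the size of a set $\Sigma$ of solutions whose elements $\gamma\in\Pi$ are pairwise non-proportional. We may assume that $\#\Sigma\geq2$. Then $\Gamma^{-1}\Pi$ has a basis of vectors of length $O(1)$. Let $\m=(m_1,m_2)$ be the coordinates of $\gamma$ in the corresponding basis of $\Pi$, and let $\y$ be the coordinates of $\eta$. For a solution we have $|\m|\ll T^2\ll N$. We identify $(\gamma,\eta)$ with $(\m,\y)$ and write
\[
q(\m,\y)=q_\gamma(\eta)=m_1q_1(\y)+m_2q_2(\y).
\]
This is a pencil of conics whose general member is smooth. Its coefficients are integers of size $N^{O(1)}$.

\subsection{An interpolation determinant}
For $\alpha\in\Z_{\geq0}^3$, write $\Gamma^\alpha=\prod_i\Gamma_i^{\alpha_i}$. Order the monomials $\y^\alpha$ of each degree so that those with smaller $\Gamma^\alpha$ lead, breaking ties lexicographically. Let $\y^\beta$ be the leading monomial of $q$. Some term in the expansion of $\det q$ is non-zero, so three monomials of $q$, repetitions allowed, have product $(y_1y_2y_3)^2$. Hence $\Gamma^\beta\leq(\Gamma_1\Gamma_2\Gamma_3)^{2/3}$.

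For $b\geq2$, let $\cB$ be the set of exponents of the $2b+1$ monomials of degree $b$ that are not divisible by $\y^\beta$. Their sum is $(b^2,b^2,b^2)-\binom b2\beta$, and so
\begin{equation}\label{eq:weights}
\prod_{\alpha\in\cB}\Gamma^\alpha\geq(\Gamma_1\Gamma_2\Gamma_3)^{b(2b+1)/3}.
\end{equation}
For $a\geq1$, let $Q_1,\dots,Q_n$ be the monomials $m_1^{a-k}m_2^k\y^\alpha$ with $0\leq k\leq a$ and $\alpha\in\cB$. Thus $n=(a+1)(2b+1)$. Let $\cH$ be their span. The leading monomial of a non-zero multiple of $q$ is divisible by $\y^\beta$. So B\'ezout's theorem gives the following property.
\begin{itemize}
\item[($*$)] If $Q\in\cH$ is non-zero, then for all but finitely many $[\m]\in\PP^1(\CC)$, the form $Q(\m,\cdot)$ has at most $2b$ zeros on the conic $q(\m,\cdot)=0$.
\end{itemize}

Let $N^\ve\leq S\leq N$ and $\delta=S^{-9/8-\ve}$. By an \emph{$S$-sector} we mean the set of solutions in $\Sigma$ for which the direction of $\gamma/\Gamma$ lies in a given arc of length at most $\delta$. Given a non-empty sector, choose an orthonormal basis $\e,\e'$ of the real plane spanned by $\Gamma^{-1}\Pi$, such that $\e$ is the direction of one of its solutions. By (a) we have $|\e^{(i)}|\asymp1$. Hence the equation
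\[
\Psi(t,s)^2=\operatorname{sign}(u)\,\frac{1-\theta s}{\e+t\e'}
\]
has bounded holomorphic solutions $\Psi$, with values in $L\otimes\CC$, on a polydisc about the origin of radius $\gg1$. By \eqref{eq:descent} and (c), we can choose $\Psi$ so that every solution in the sector has the form
\begin{equation}\label{eq:tube}
\gamma=r\Gamma(\e+t\e'),\qquad\eta=\mu\,\Gamma^{-1/2}\Psi(t,s),
\end{equation}
with $r\asymp1$, $s=v/u$ and $\mu=\kappa(|u|/r)^{1/2}$. In particular,
\begin{equation}\label{eq:bounds}
|r|\ll1,\qquad|t|\ll\delta,\qquad|s|\leq W^{-1},\qquad|\mu|^2\ll MW^{1+\ve/10}.
\end{equation}
The \emph{tube} of the sector is the set of all points \eqref{eq:tube} with complex $r,t,s,\mu$ satisfying \eqref{eq:bounds}. Here the implied constants are fixed, and large in terms of $A$ and $B$.

\begin{lemma}\label{l:det}
There is an integer $b\geq2/\ve^2$, depending only on $\ve$, with the following property. Let
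\[
a=\Big\lceil\frac{b\log W}{2\log S}\Big\rceil.
\]
Then any points $P_1,\dots,P_n$ in the tube of an $S$-sector satisfy
\[
|\det(Q_i(P_j))|^{1/n}\leq(T/S)^aW^{-\ve b/4}.
\]
\end{lemma}

\begin{proof}
For fixed $b$, any factor $\exp(O(a+b))$ is $W^{o(1)}$ as $N\to\infty$, uniformly in $W$ and $S$. The linear map $(r,rt)\mapsto\m$ has determinant $\pm T^2$. Replacing the $m_1^{a-k}m_2^k$ by the $r^at^k$ therefore extracts a factor $T^{an}$ from the determinant. We also extract $r^a\mu^b$ from each point and $(\Gamma^{\alpha})^{-1/2}$ from each monomial. By \eqref{eq:weights}, \eqref{eq:bounds} and the inequality $M\leq G^{1/3}$, we get
\begin{equation}\label{eq:first}
|\det(Q_i(P_j))|^{1/n}\leq T^aW^{(1+\ve/10)b/2+o(1)}|\Theta|^{1/n},
\end{equation}
where $\Theta$ is the determinant formed from the functions $t^k\Psi(t,s)^\alpha$.

Expand these functions in powers of $t$ and $s$. Cauchy's estimates and the Cauchy--Binet formula give
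\[
|\Theta|\leq n!^2\exp(O(bn))\sum_{\mathcal I}\prod_{(i,j)\in\mathcal I}2^{-i-j}\exp(-di-wj),
\]
where $\mathcal I$ runs over the $n$-element subsets of $\Z_{\geq0}^2$, and
\[
d=(\tfrac98+\ve)\log S-O(1),\qquad w=\log W-O(1).
\]
We have $\sum_{\mathcal I}\prod2^{-i-j}\leq4^n$. The unit squares with lower left corners in $\mathcal I$ have total area $n$. Among regions of area $n$ in the positive quadrant, the integral of the linear form $dx_1+wx_2$ is least on the triangle where this form is at most $\sqrt{2ndw}$. Hence
\[
\frac1n\sum_{(i,j)\in\mathcal I}(di+wj)\geq\frac23\sqrt{2ndw}-d-w.
\]
Since $n\geq2ab\geq b^2\log W/\log S$, we have
\[
\frac23\sqrt{2ndw}\geq(1-o(1))\sqrt{1+\tfrac89\ve}\;b\log W\geq(1+\tfrac25\ve)\,b\log W.
\]
We insert this in \eqref{eq:first}, and use $S^a\leq SW^{b/2}$ and $S\leq N\leq W^3$. The result is
\[
|\det(Q_i(P_j))|^{1/n}\leq(T/S)^aW^{-7\ve b/20+10},
\]
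which suffices when $b$ is large enough.
\end{proof}

We fix this value of $b$. Whenever we consider an $S$-sector, $a$ and $\cH$ are as in Lemma~\ref{l:det}.

\subsection{Points of large height}

\begin{lemma}\label{l:huge}
There is a constant $K=K(\ve)$ such that every $T$-sector has $O(1)$ elements if $W\geq N^K$.
\end{lemma}

\begin{proof}
Put $\rho_0=\binom{b+2}2$ and $k=\lfloor\ve b\log W/(10\log N)\rfloor$. Choose $K$ so that $k\geq2\rho_0$. We take $S=T$, and note that $a\ll k$.

For each solution $P=(\gamma,\eta)$ in the sector, let $\gamma'$ be one of our basis vectors of $\Pi$ that is not proportional to $\gamma$. Consider the arc
\[
P(\zeta)=\big(\gamma+\zeta\gamma',\ \eta(1+\zeta\gamma'/\gamma)^{-1/2}\big).
\]
The product $\gamma\eta^2$ is constant along this arc. Therefore $P(\zeta)$ has the form \eqref{eq:tube}, with the same $s$, with $r(\zeta)=r+O(|\zeta|)$ and $t(\zeta)=t+O(|\zeta|)$, and with $\mu(\zeta)=\mu(r/r(\zeta))^{1/2}$. So it lies in the tube for $|\zeta|\leq\delta$. Note also that $t'(0)\neq0$.

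Since $(1+4x)^{-1/2}\in\Z[[x]]$ and $\Nm(\gamma)/\gamma\in\OO$, the coordinates of $P(4\Nm(\gamma)\zeta)$ lie in $\Z[[\zeta]]$. Form the integer matrix with a row for each $P$ and each $0\leq j<k$, whose $i$th entry is the coefficient of $\zeta^j$ in $Q_i(P(4\Nm(\gamma)\zeta))$. We express each row by Cauchy's integral formula for the $Q_i(P(\zeta))$ on $|\zeta|=\delta$. As $4|\Nm(\gamma)|/\delta\leq N^2$, Lemma~\ref{l:det} shows that every $n\times n$ minor has absolute value at most $(N^{2k}W^{-\ve b/4})^n<1$. So the matrix has rank less than $n$. Hence there is a non-zero $Q\in\cH$ such that $Q(P(\zeta))$ vanishes to order at least $k$ at $\zeta=0$, for every $P$ in the sector.

Put $\gamma_t=\Gamma(\e+t\e')$, and fix a holomorphic square root of it on a disc of radius $\gg1$ about $t=0$. For $\xi\in L\otimes\CC$, let
\[
h_\xi(t)=Q(\gamma_t,\xi\gamma_t^{-1/2}).
\]
If $P$ has parameter $t_P$, put $\xi_P=\eta\gamma_{t_P}^{1/2}$. By homogeneity, $h_{\xi_P}$ vanishes to order at least $k$ at $t_P$. The numbers $t_P$ are distinct. So are the projective points $[\xi_P]$, since $\xi_P^2$ is proportional to $u-\theta v$. Moreover, $\xi_P\gamma_t^{-1/2}$ lies on the conic belonging to $\gamma_t$. By ($*$), the function $h_{\xi_P}$ vanishes identically for at most $2b$ solutions $P$.

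Every $h_\xi$ is a linear combination of the $\rho_0$ functions
\[
p_\alpha(t)\prod_{i=1}^3(\gamma_t^{(i)})^{-\alpha_i/2},\qquad\alpha_1+\alpha_2+\alpha_3=b,
\]
where the polynomials $p_\alpha$ have degree at most $a$ and do not depend on $\xi$. Take the Wronskian of a maximal linearly independent subset of these functions. It is a nowhere vanishing function times a non-zero polynomial of degree at most $\rho_0(a+2\rho_0)\ll k$. If $h_{\xi_P}$ is not identically zero, it can be made part of a basis for their span. The Wronskian then vanishes at $t_P$ to order at least $k-\rho_0\geq k/2$. This can happen for only $O(1)$ solutions $P$.
\end{proof}

As $\Sigma$ is covered by $O(T^{9/8+\ve})$ such sectors, Proposition~\ref{p:plane} follows when $W\geq N^K$.

\subsection{Points of moderate height}
Assume henceforth that $W<N^K$. Then $a\ll1$ for every $S$, and all solutions have coordinates of size $N^{O(1)}$.

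The point $[\y]\in\PP^2(\Q)$ determines $\eta$ up to $O(1)$ choices, and hence also $z$, on taking norms in \eqref{eq:descent}. By Lemma~\ref{l:z}, at the cost of a factor $O(N^\ve)$, we may assume that the points $[\y]$ are distinct. We then view $\Sigma$ as a subset of $\PP^2(\Q)$.

The forms $q_1,q_2$ are not proportional, since $\gamma\mapsto q_\gamma$ is injective. As their pencil contains a smooth conic, they have at most four common zeros. We remove these from $\Sigma$. On the remaining points, $[\m]$ is the value of the rational map
\[
\pi=(q_2:-q_1):\PP^2\dashrightarrow\PP^1,
\]
which is injective on $\Sigma$. For a bihomogeneous form $Q$, put $Q^*(\y)=Q((q_2(\y),-q_1(\y)),\y)$. If $Q\in\cH$ is non-zero, then ($*$) shows that $Q^*\neq0$.

Take $S=T$ in Lemma~\ref{l:det}. Any determinant formed from solutions in one $T$-sector is an integer of absolute value less than $1$, and so vanishes. Each $T$-sector therefore lies on a curve $Q^*=0$, and so on $O(1)$ geometrically irreducible plane curves of degree $O(1)$. In what follows, a \emph{curve} is a geometrically irreducible plane curve obeying this bound on the degree. Its \emph{type} is $\min\{2,\deg\pi|_{\cC}\}$, where $\cC$ is the curve. A curve of type $0$ contains at most one point of $\Sigma$.

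\begin{lemma}\label{l:cluster}
Let $\cC$ be a curve and let $R\geq N^\ve$. Given at least $RN^\ve$ points of $\Sigma\cap\cC$, we can find a prime $p\geq R$ and a subset of $\gg N^\ve$ of the points, called a \emph{cluster}, with the following property. For any $P_1,\dots,P_\rho$ in the cluster, and any integral forms $H_1,\dots,H_\rho$ in $(\m,\y)$ of a common bidegree, we have
\[
p^{\rho(\rho-1)/2}\mid\det(H_i(P_j)).
\]
\end{lemma}

\begin{proof}
The curve has more than $(\deg\cC)^2$ rational points of height $N^{O(1)}$, and it is the only curve of its degree through them. By Cramer's rule, it is defined by an integral form $\Phi$ with coefficients of size $N^{O(1)}$ (compare \cite[Theorem~4]{HB1}).

We discard the $O(1)$ singular points. By Euler's identity, there are indices $i\neq k$ and $j$ such that the integer $y_iq_j(\y)\,\partial\Phi/\partial y_k(\y)$ is non-zero for a positive proportion of the points. This integer has size $N^{O(1)}$, so it has $O(1)$ prime factors in $[R,2R]$. Hence some prime $p\in[R,2R]$ fails to divide it for at least half of these points. They reduce to $O(p)$ projective points modulo $p$. We take as our cluster $\gg N^\ve$ of them with the same reduction.

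By Hensel's lemma, $\y/y_i$ is given on the cluster by a fixed vector of power series in $\Z_p[[\zeta]]$, evaluated at points $\zeta\in p\Z_p$. Moreover, $\m$ is a $p$-adic integer times $(q_2,-q_1)(\y/y_i)$. After removing a $p$-adic integer factor for each point, the matrix therefore consists of $\rho$ power series over $\Z_p$, evaluated at $\rho$ points of $p\Z_p$. By the Cauchy--Binet formula, its determinant is divisible by $p^{0+1+\dots+(\rho-1)}$.
\end{proof}

The next result shows that curves with many points are scarce, even in much larger sectors.

\begin{lemma}\label{l:rich}
Let $h\in\{1,2\}$, $N^\ve\leq R\leq N$ and $S=\max\{N^\ve,TR^{-h/2}\}$. At most $2b$ curves of type $h$ contain $RN^\ve$ or more points of a given $S$-sector.
\end{lemma}

\begin{proof}
Suppose that there are $J=2b/h+1$ such curves, and choose a cluster on each of them inside the sector. If a non-zero $Q\in\cH$ vanished on all the clusters, then $Q^*$ would vanish on all the curves, by B\'ezout's theorem. Then $Q(\m,\cdot)$ would have at least $hJ>2b$ zeros on a general conic of the pencil, contrary to ($*$).

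We can therefore choose $\rho_j$ points from the $j$th cluster, with $\sum_j\rho_j=n$, so that the determinant in Lemma~\ref{l:det} is non-zero. By Laplace expansion and Lemma~\ref{l:cluster}, it is divisible by $\prod_jp_j^{\rho_j(\rho_j-1)/2}$, whether or not the primes $p_j$ are distinct. We have $\sum_j\rho_j^2\geq n^2/J$ and $n/J\geq ha(1-\frac1{2b})$. Hence Lemma~\ref{l:det} yields
\[
R^{\frac{ha}2-\frac a{2b}-\frac12}\leq R^{\frac12(\frac nJ-1)}\leq(T/S)^aW^{-\ve b/4}\leq R^{\frac{ha}2}W^{-\ve b/4}.
\]
Since $R\leq N$ and $S\geq N^\ve$, it follows that
\[
W^{\ve b/4}\leq R^{\frac a{2b}+\frac12}\leq NW^{1/(4\ve)}\leq W^{3+1/(4\ve)}.
\]
This contradicts the inequality $b\geq2/\ve^2$.
\end{proof}

We also need a bound for each individual curve.

\begin{lemma}\label{l:single}
A curve of type $2$ contains at most $TN^{2\ve}$ points of $\Sigma$. A curve of type $1$ contains $O(MN^\ve)$ points of $\Sigma$.
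\end{lemma}

\begin{proof}
Suppose that a curve $\cC$ of type $2$ has more points, and take a cluster with $R=TN^\ve$. Some ratio $y_i/y_j$ is not a rational function of $\pi$ on $\cC$. So for any fixed $a_1$, the $n_1=2(a_1+1)$ forms $m_1^{a_1-k}m_2^ky_i$ and $m_1^{a_1-k}m_2^ky_j$ are linearly independent on the cluster, by B\'ezout's theorem. They yield a non-zero determinant, whose $n_1$th root is at least $(TN^\ve)^{a_1}$ in absolute value. On passing from $\m$ to orthonormal coordinates, as in the proof of Lemma~\ref{l:det}, we see that this root is at most $O_{a_1}(T^{a_1})\cdot N^{O(1)}$. The last exponent is independent of $a_1$, so we have a contradiction when $a_1$ is large.

Now let $\cC$ have type $1$ and more than $N^\ve$ points. It is defined over $\Q$, and $\pi|_\cC$ is birational. The inverse is given by a triple $\Y(\m)$ of integral binary forms of degree $e=\deg\cC\geq1$, without a common factor. The linear conditions $\Y(\m)\wedge\y=0$, at $2e+1$ of our points, determine $\Y$ up to a scalar. So its coefficients have size $N^{O(1)}$.

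For a solution, $\m$ and $\y$ have bounded content. By taking a resultant, we see that the content of $\Y(\m)$ divides a fixed non-zero integer of size $N^{O(1)}$. Hence $\Y(\m)=c\,\y$, with $O(N^{\ve/2})$ possibilities for $c\in\Q^\times$. Regarding $\Y(\m)$ as an element of $L$, we have an identity
\[
\gamma(\m)\Y(\m)^2=U(\m)-\theta V(\m),
\]
where $\kappa U$ and $\kappa V$ are integral binary forms with coefficients of size $N^{O(1)}$. At a solution we have $V(\m)=c^2\kappa^2v$. So $V(\m)$ takes one of $O(MN^{\ve/2})$ non-zero values.

We claim that $V$ has two non-proportional linear factors. If not, $V$ is a non-zero constant $V_0$ on an affine line, with coordinate $t$ say. On this line we have
\[
U(t)-\theta^{(i)}V_0=\gamma^{(i)}(t)\Y^{(i)}(t)^2,\qquad i=1,2,3,
\]
where the $\gamma^{(i)}$ are non-zero polynomials of degree at most one. Some $\Y^{(i)}$ has degree $e$, so $\deg U\geq2$. The three polynomials $\Y^{(i)}$ are pairwise coprime and divide $U'$. But each has degree at least $(\deg U-1)/2$, which is impossible.

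Scale two such factors $l_1,l_2$ to have algebraic integer coefficients, in a number field of degree $O(1)$, with conjugates of size $N^{O(1)}$. Once $V(\m)$ is fixed, each $l_i(\m)$ divides a fixed non-zero rational integer of size $N^{O(1)}$. So it generates one of $N^{o(1)}$ ideals. An ideal has at most $(\log N)^{O(1)}$ generators whose conjugates all have size $N^{O(1)}$. This is uniform in the field, since there are only finitely many units of bounded degree and height. Finally, $l_1(\m)$ and $l_2(\m)$ determine $\m$. So each value of $V$ arises from $O(N^{\ve/2})$ solutions, and the lemma follows.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{p:plane}]
It remains to treat the case $W<N^K$. For each $S$, divide the circle of directions into $2^i$ equal arcs from a fixed starting point, where $i$ is least such that they define $S$-sectors. There are $O(S^{9/8+\ve})$ arcs, and these partitions are nested.

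Assign to each $P\in\Sigma$ a curve $\cC_P$ through it, from among the $O(1)$ curves covering its $T$-sector. The curves of type $0$ contribute $O(T^{9/8+\ve})$. Fix $h\in\{1,2\}$ and consider the points for which $\cC_P$ has type $h$. For $j\geq0$, put
\[
R_j=N^{j\ve},\qquad S_j=\max\{N^\ve,TR_j^{-h/2}\},
\]
so that $S_0=T$. Let $j=j(P)\geq0$ be least such that $\cC_P$ has fewer than $R_{j+2}$ points in the $S_{j+1}$-sector of $P$. If $j\geq1$, then $\cC_P$ has at least $R_jN^\ve$ points in the $S_j$-sector of $P$. Thus Lemma~\ref{l:single} gives $R_j\leq TN^\ve$ if $h=2$, and $R_j\ll M$ if $h=1$. In particular $R_j\leq N$ and $j\ll1$.

Given $j$ and an $S_j$-sector, there are $O(1)$ possibilities for $\cC_P$. This holds by construction if $j=0$, and by Lemma~\ref{l:rich} otherwise. Each of these curves has fewer than $R_{j+2}$ points in the sector. The number of $P$ with $j(P)=j$ is therefore
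\[
\ll S_j^{\frac98+\ve}R_{j+2}\ll N^{O(\ve)}\Big(R_j+T^{\frac98}R_j^{1-\frac{9h}{16}}\Big).
\]
For $h=2$ this is $O(N^{O(\ve)}T^{9/8})$. For $h=1$ it is $O(N^{O(\ve)}(M+T^{9/8}M^{7/16}))$. Since $M\leq G^{1/3}\ll T^2$, we have $M\ll T^{9/8}M^{7/16}$. This proves the proposition, and with it Theorem~\ref{t:large}.
\end{proof}

\end{document}
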